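# Complete Chaos and Its Breakdown for the Diamagnetic Kepler Problem with Angular Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the unbounded classical diamagnetic Kepler problem at large scaled energy $\epsilon$ and arbitrary angular momentum $L$ along the field. We prove that the non-wandering set has a complete ternary symbolic dynamics and contains no stable orbit when $|L|\le(1-o(1))L_*$, where $L_*^2=\pi\sqrt{2\epsilon}/(6\log\epsilon)$. The constant is sharp: just above $L_*$, symbol strings are pruned and elliptic orbits appear.

The hydrogen atom in a strong uniform magnetic field is a standard system in which classical chaos can be compared with measured spectra [1]. Its classical version, the *diamagnetic Kepler problem* (DKP), conserves the angular momentum along the field. Work on its symbolic dynamics has set this angular momentum to zero. Far enough above the ionization threshold the motion is then expected to be completely chaotic: each string of three symbols belongs to one non-escaping orbit, and no orbit is stable. We prove this at high energy and determine how much angular momentum it survives.

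In scaled units, and in the frame rotating at the Larmor frequency, the Hamiltonian is

$$H=\tfrac12|\dot{\mathbf x}|^2-1/r+\tfrac18\rho^2=\epsilon, \tag{1}$$

where $\mathbf x=(q,z)\in\mathbb R^2\times\mathbb R$, $r=|\mathbf x|$ and $\rho=|q|$. The second parameter is $L=q\wedge\dot q$. We identify orbits that differ by a rotation about the $z$ axis. Collisions occur only for $L=0$ and are regularized.

For $L=0$, Eckhardt and Wintgen [2] proposed labelling the orbits like those of a four-disk billiard. From numerical evidence, Hansen [3] conjectured that the resulting ternary code is complete, and that no stable orbit exists, for $\epsilon>\epsilon_c=0.328782\ldots$. Tanner, Hansen and Main [4] based a semiclassical quantization on this conjecture. They also observed that a marginal orbit at $|z|=\infty$ prevents the hyperbolicity from being uniform. For $L\ne0$ there are numerical surveys [5, 6], an approximate scattering map [7], a proof of non-integrability for certain $L$ [8], and a qualitative theory of the scattering [9]. We know of no published proof of complete chaos in the DKP, and of no earlier determination of its range in $L$.

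Measure length in units of $2\sqrt{2\epsilon}$ and time in units of $2$. Then

$$\ddot q=-q-\kappa q/r^3,\qquad \ddot z=-\kappa z/r^3,\qquad |\dot{\mathbf x}|^2=1-\rho^2+2\kappa/r, \tag{2}$$

with $\kappa=\frac12(2\epsilon)^{-3/2}$ and angular momentum $\ell=L/(4\epsilon)$. An orbit *escapes* if $\dot z$ has a nonzero limit as $t\to+\infty$ or as $t\to-\infty$. Otherwise it is *trapped*.

Put $L_1=\sqrt8\,(2\epsilon)^{1/4}$, which corresponds to $\ell=2\sqrt\kappa$. For $|L|\le L_1$ and large $\epsilon$ we use the section

$$\Sigma=\{\dot\rho=0,\ \rho>\tfrac12,\ |\dot z|<\tfrac12\}$$

with coordinates $z$ and $p=\dot z$, and its return map $T$. The piece of orbit from $X\in\Sigma$ to $TX$ is a *passage*. Define

$$B=z(1+\kappa/r)-\dot z\,(\mathbf x\cdot\dot{\mathbf x}),\qquad \beta=\sqrt{\ell^2+\kappa^2}.$$

Up to the term $z\rho^2$, $B$ is the axial component of the Runge–Lenz vector. We evaluate $B$ at the closest approach to the nucleus, and give the passage and its starting point the symbol $+$ if $B>\beta$, the symbol $-$ if $B<-\beta$, and the symbol $0$ otherwise. For $L=0$ these describe a crossing of the axis above the nucleus, a crossing below it, and a backscattering.

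**Theorem.** *Let $0<\delta\le\frac12$ and*

$$L_*=\left(\frac{\pi\sqrt{2\epsilon}}{6\log\epsilon}\right)^{1/2}.$$

*There is $\epsilon_0(\delta)$ such that the following hold for all $\epsilon\ge\epsilon_0$.*

*(a) Let $|L|\le(1-\delta)L_*$. The trapped orbits form the non-wandering set. The code is a homeomorphism from their intersection with $\Sigma$ onto $\{-,0,+\}^{\mathbb Z}\setminus\{\overline{+},\overline{-}\}$, and it conjugates $T$ to the shift. Every compact invariant set of $T$ is uniformly hyperbolic. In particular $T^n$ has exactly $3^n-2$ fixed points, all hyperbolic.*

*(b) Let $(1+\delta)L_*\le|L|\le L_1$ and $N\ge\epsilon^{\frac34(L_*/L)^2+\delta}$. No trapped orbit contains either of the strings $(+)^N\,0\,(+)^N$ and $(+)^N(-)(+)^N$.*

*(c) An elliptic periodic orbit exists for an open interval of values of $L$ between $(1+\delta)L_*$ and $(1+2\delta)L_*$. One also exists for every $|L|\ge L_1$ at which the reduced energy surface has more than one point.*

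The two omitted constant sequences stand for the marginal orbits at $z=\pm\infty$.

The mechanism is as follows. A passage near the nucleus changes $p$ by about $-g(B)$, where

$$g(B)=\frac{2\kappa B}{B^2+\beta^2},\qquad \max|g|=\frac\kappa\beta .$$

An electron arriving from infinity with zero asymptotic speed reaches the nucleus with axial speed close to

$$P=\left(\tfrac2\pi\,\kappa\log\tfrac1\kappa\right)^{1/2}.$$

Sending it back to the same infinity requires a kick $2P$. For $|L|=\lambda L_*$ one has $\kappa/|\ell|=(2+o(1))P/\lambda$, so this becomes impossible at $\lambda=1$.

Several of our tools are borrowed. For $\beta=0$ the kick map is the map of Hénon analysed by Devaney [10], and horseshoes for other model scattering maps are proved in [11]. The treatment of orbits reaching infinity is in the spirit of the Sitnikov problem [12]. The regularization is of Sperling–Burdet type [13], and the existence argument stretches paths as in [14].

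Unless stated otherwise, $|\ell|\le2\sqrt\kappa$. The symbols $o$, $O$ and $\asymp$ refer to $\kappa\to0$. They are uniform in $\ell$ and in the points considered, and may depend on $\delta$. We fix

$$\eta=\delta/4,\qquad \zeta_*=\kappa^{1/2}(\log\tfrac1\kappa)^{1/4},\qquad p_*=10\kappa^{1/3},$$

so that $\beta\ll\zeta_*\ll P\ll p_*$. For $X=(z,p)$ we write $TX=(\hat z,\hat p)$ and $\zeta=z+\frac\pi2p$. The reflection $X\mapsto-X$ commutes with $T$ and exchanges the symbols $\pm$. Time reversal $\mathcal R(z,p)=(z,-p)$ satisfies $T^{-1}=\mathcal RT\mathcal R$ and preserves the symbol of a passage.

**Lemma 1.** *If $z\dot z>0$ and $|z|\dot z^2>2\kappa$ at some time, then $|z|$ increases from then on and the orbit escapes. Every trapped orbit meets $\Sigma$, and always with $|p|\le3\kappa^{1/3}$.*

*Proof.* The first claim follows from

$$\tfrac{d}{dt}\left(\dot z^2-2\kappa/|z|\right)=2\kappa z\dot z\left(|z|^{-3}-r^{-3}\right).$$

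Next, $\frac{d^2}{dt^2}(r^2/2)=1-2\rho^2+\kappa/r$. If $\rho<\frac12$ for all time, then $r$ grows at least linearly and the orbit escapes. A trapped orbit therefore has a point with $\rho\ge\frac12$.

Within time $\frac15$ of any such point, $\rho\ge\frac14$ and $\ddot z=O(\kappa)$. Reversing time if necessary, assume $z\dot z\ge0$ there. If $|\dot z|>3\kappa^{1/3}$, then a time $\frac15$ later $|z|\dot z^2\ge(\frac{27}5-o(1))\kappa$, and the orbit escapes. Hence $|\dot z|\le3\kappa^{1/3}$.

The motion of $q$ near this point is thus an $o(1)$ perturbation of a linear oscillation of amplitude $1$. It reaches a maximum of $\rho$, forwards or backwards, within time $\pi/2$. ∎

We now compute $T$. Call $X$ *distant* if $|\zeta|\ge\zeta_*$ and $|p|\le p_*$. Call it *close* if $|\zeta|\le3\zeta_*$ and $|p|\le p_*/2$. Put $R(t)=(\zeta^2+\cos^2t)^{1/2}$ and

$$F(\zeta)=\kappa\zeta\int_0^\pi R^{-3}dt=\frac{\kappa}{\zeta(1+\zeta^2)}\int_0^\pi R\,dt .$$

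The second form is the classical identity $\int_0^{\pi/2}(1-k^2\sin^2t)^{-3/2}dt=E(k)/(1-k^2)$ for the complete elliptic integral. It gives

$$-\frac{\zeta F'}{F}=1+\frac{2\zeta^2}{1+\zeta^2}-\frac{\zeta^2\int R^{-1}}{\int R}.$$

The last ratio lies in $(0,1)$ and tends to $0$ with $\zeta$. Hence, for $\zeta>0$,

$$F\asymp\frac{\kappa}{\zeta(1+\zeta)},\qquad -F'\asymp \frac F\zeta,\qquad F=\frac{2\kappa}{\zeta}(1+O(\zeta))\quad(\zeta\le1). \tag{3}$$

**Lemma 2.** *At a distant point $T$ is defined and the symbol is the sign of $\zeta$. With $c=-F'(\zeta)>0$,*

$$\hat p=p-(1+o(1))F(\zeta),\qquad \hat z=z+\tfrac\pi2(p+\hat p)+o(|p|+|\hat p|), \tag{4}$$

$$DT=\begin{pmatrix}1+(\frac\pi2+o(1))c&\pi+o(1)\\ (1+o(1))c&1+(\frac\pi2+o(1))c\end{pmatrix}. \tag{5}$$

*Proof.* Let $\partial$ denote a derivative with respect to the initial $z$ or $p$. Start from $q=(a,0)$, $\dot q=(0,\ell/a)$. The energy relation gives $a=1+o(1)$ and $\partial a=o(1)$. Without the Coulomb force $\kappa\mathbf f=-\kappa\mathbf x/r^3$, the solution is

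$$\mathbf x^0=(a\cos t,\ (\ell/a)\sin t,\ z+pt).$$

On $0\le t\le4$ this equals $(\cos t,0,\zeta)+o(R)$. On the same interval,

$$\kappa\int R^{-2}dt\asymp|F|,\qquad \kappa\int R^{-3}dt\asymp c=O(\kappa/\zeta_*^2)=o(1).$$

As long as $r\ge R/2$, variation of constants gives $\mathbf x-\mathbf x^0=O(F)=o(\zeta)$. The condition therefore persists, and $\mathbf x=(\cos t,0,\zeta)+o(R)$.

The same integral equation and its derivative show that $q-q^0$, $\dot q-\dot q^0$, $\partial(\mathbf x-\mathbf x^0)$ and $\partial(\dot{\mathbf x}-\dot{\mathbf x}^0)$ are $O(c)$. Thus $q\cdot\dot q=-\frac12(a^2-\ell^2/a^2)\sin2t$, up to a remainder which is $O(c)$ together with its $\partial$-derivatives. The return time satisfies $t_1=\pi+O(c)$ and $\partial t_1=O(c)$.

Now

$$\hat p=p+\kappa\int_0^{t_1}f_3\,dt,\qquad \hat z=z+pt_1+\kappa\int_0^{t_1}(t_1-t)f_3\,dt .$$

Along the orbit,

$$f_3=-\zeta R^{-3}+o(R^{-2}),\qquad \partial_zf_3=h+o(R^{-3}),\qquad \partial_pf_3=th+o(R^{-3}),$$

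where $h=(2\zeta^2-\cos^2t)R^{-5}$ and $\kappa\int_0^\pi h\,dt=c$. Both $R$ and $h$ are symmetric about $\pi/2$, so a single factor $t$ or $\pi-t$ under the integral may be replaced by $\pi/2$. The terms containing $\partial t_1$ carry a factor $\hat p$ or $\kappa f_3(t_1)$, so they are $o(c)$. This proves (4) and (5).

At a closest approach $R=(1+o(1))|\zeta|$, and hence $B=(1+o(1))\zeta$. ∎

A close passage can come arbitrarily near to collision. Write $b=(B^2+\beta^2)^{1/2}$.

**Lemma 3.** *On the set of close points, $B$ is smooth, with*

$$B=\zeta+O(\kappa^{7/12}),\qquad \nabla B=\nabla\zeta+O(\kappa^{1/4}).$$

*There is a smooth function*

$$p_+=p-(1+o(1))g(B)+O(\kappa^{7/12}) \tag{6}$$

*with the following properties. If $|p_+|>p_*$, the orbit escapes. Otherwise $T$ is defined, $\hat p=p_++O(\kappa^{7/12})$, $\hat z=B+\frac\pi2\hat p+O(\kappa^{7/12})$, and*

$$DT=\begin{pmatrix}1+\frac\pi2c&\pi+\frac{\pi^2}4c\\ c&1+\frac\pi2c\end{pmatrix}+o(\kappa/b^2),\qquad c=-g'(B)=\frac{2\kappa(B^2-\beta^2)}{b^4}. \tag{7}$$

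*Proof.* *Step 1: coordinates at the pericentre.* Use the time $s$ with $dt=r\,ds$, denote $d/ds$ by a prime, and put $w=r\dot z$. Direct differentiation of (2) gives

$$r''=(1-2\rho^2)r+\kappa,\qquad w''=(1-2\rho^2)w,\qquad z'=w,\qquad \rho^2=r^2-z^2. \tag{8}$$

These equations are regular at collisions. Moreover $B=z-w'$ and $rw'=r'w-\kappa z$.

Place a pericentre, $r'=0$, at $s=0$ and mark values there by a subscript $0$. Define

$$A=r_0+\kappa,\qquad p_\pm=(w_0\pm w_0')/A .$$

Then $z_0=Br_0/A$ and $w_0'=-\kappa B/A$. Since $|w_0|\le A$ by the energy relation, $|p_\pm|\le2$. The angular momentum relation

$$\ell^2=\rho_0^2(1-\rho_0^2+2\kappa/r_0)-w_0^2$$

becomes $A^2(1-p_+p_-)=b^2+\rho_0^4$. Therefore

$$p_+=p_--\frac{2\kappa B}{A^2},\qquad A^2(1-p_\pm^2)=b^2\pm2\kappa Bp_\pm+\rho_0^4, \tag{9}$$

where $\rho_0^2=(A-\kappa)^2(1-B^2/A^2)$.

Conversely, let $(B,p_+)$ lie in the box $\mathcal B=\{|B|\le4\zeta_*,\ |p_+|\le p_*\}$. Since $\kappa,|B|\le b$, the second equation in (9) has a unique root $A\in[b/2,2b]$. Implicit differentiation gives

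$$A^2=b^2(1+O(p_*)),\qquad \partial_BA^2=2B+O(p_*b),\qquad \partial_{p_+}A^2=O(b^2). \tag{10}$$

Completing the square in (9) shows that $A\ge\max(\kappa,|B|)$. These data thus define an actual pericentre or collision. The same statements hold with $p_-$ in place of $p_+$.

*Step 2: from the pericentre to $r=r_1:=\kappa^{1/4}$.* Put $\sigma=Ae^s/2$ and $Y=(r,w,z)$. Without the cubic terms, the solution of (8) is $Y^0$, with

$$r^0=\sigma+\frac{A^2}{4\sigma}-\kappa,\qquad w^0=p_+(r^0+\kappa)+\frac{\kappa B}{2\sigma},\qquad z^0=B+p_+\Big(\sigma-\frac{A^2}{4\sigma}\Big)-\frac{\kappa B}{2\sigma}.$$

The true solution satisfies

$$Y(\sigma)=Y^0(\sigma)+\int_{A/2}^{\sigma}k(\sigma/y)\,Q(Y(y))\,\frac{dy}{y}.$$

Here $Q=-2\rho^2(r,w)$ is cubic, and the nonzero entries of the matrix $k(x)$ are $\sinh\log x$ and $\cosh\log x-1$.

We have $Y^0=O(\sigma)$ and $k(x)=O(x)$. A continuity argument on $A/2\le\sigma\le2r_1$ then gives

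$$Y-Y^0=O(\sigma^3),\qquad \partial_\sigma(Y-Y^0)=O(\sigma^2).$$

By (8), $r$ is increasing. It reaches $r_1$ at $\sigma=(1+o(1))r_1$. So far any $|p_+|\le2$ is allowed.

Now let $(B,p_+)\in\mathcal B$, and let $\partial$ be a derivative in $B$ or $p_+$ at fixed $\sigma$. By (10), $\partial A$ and $\partial Y^0$ are $O(1)$. In the differentiated integral equation the lower limit contributes $O(\sigma A)$, and the integral contributes $O(\sigma^2\sup|\partial Y|)$. Hence $\partial(Y-Y^0)=O(\sigma^2)$.

At $r=r_1$ we have $\partial_\sigma r=1+o(1)$, so the value of $\sigma$ there has bounded derivatives. The formulas for $z^0$ and $w^0$ now show that the map

$$(B,p_+)\mapsto(z,\ w/r_1)\big|_{r=r_1}$$

has derivative $I+O(\kappa^{1/4})$.

*Step 3: from $r=r_1$ onwards.* Suppose first that $|p_+|>p_*$. At $r=r_1$, Step 2 gives $\dot z=p_++O(\kappa^{1/2})$ and $z\operatorname{sgn}p_+\ge-O(\zeta_*)$. For a further time $\frac12$ we have $\rho^2<\frac12$, so $r$ keeps increasing and $|\ddot z|\le\kappa^{1/2}$. At the end of that time $|z|\dot z^2\ge(\frac12-o(1))p_*^3>2\kappa$, and Lemma 1 gives escape.

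For $(B,p_+)\in\mathcal B$, the orbit reaches $r=r_1$ with $z=o(r_1)$ and $\dot\rho=1+o(1)$. Its position and velocity there have bounded derivatives as functions of $(z,\dot z)$. In $r\ge r_1/2$ the Coulomb force is $O(\kappa^{1/2})$ and its gradient is $O(\kappa^{1/4})$. Comparison with the free oscillator shows that the orbit reaches $\Sigma$ after a time $\frac\pi2+O(\kappa^{1/4})$, and that this time has bounded derivatives. The resulting map $\Phi:\mathcal B\to\Sigma$ therefore satisfies

$$D\Phi=S+O(\kappa^{1/4}),\qquad S=\begin{pmatrix}1&\pi/2\\0&1\end{pmatrix}. \tag{11}$$

By symmetry $\Phi(0)=0$, so $\Phi-S=O(\kappa^{7/12})$ on $\mathcal B$.

*Step 4: composition.* By time reversal, the pericentre with coordinates $(B,p_-)$ comes from the point $\mathcal R\Phi\mathcal R(B,p_-)$ of $\Sigma$. We have $\mathcal RS\mathcal R=S^{-1}$ and $\kappa^{7/12}\ll\zeta_*$. By the contraction principle, each close point therefore arises from a unique $(B,p_-)\in\mathcal B$. Moreover $(B,p_-)=(\zeta,p)+O(\kappa^{7/12})$, with derivative $S+O(\kappa^{1/4})$.

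Equations (9) and (10) give (6). When $|p_+|\le p_*$ they also give

$$\partial_Bp_+=c+O(p_*\kappa/b^2),\qquad \partial_{p_-}p_+=1+O(p_*). \tag{12}$$

Multiplying the three derivative matrices gives (7) with error $O(\kappa^{1/4}(1+\kappa/b^2))$. This is $o(\kappa/b^2)$, because $b^2/\kappa=O((\log\frac1\kappa)^{1/2})$. ∎

From now on we use $T$ only where Lemmas 2 and 3 define it. By Lemma 1 this includes all points of trapped orbits on $\Sigma$, so every trapped orbit has a bi-infinite code. A close point with symbol $+$ has $g(B)\ge\kappa/B\gg\kappa^{7/12}$. Together with (4) and (6), this shows:

$$\text{a passage with symbol }+\text{ lowers }p,\text{ by at least a constant times }F(\max(\zeta,\zeta_*)). \tag{13}$$

We next consider long excursions along the field. Write $X_n=(z_n,p_n)=T^nX_0$. Let $E_+$ be the set of points with $p_0<p_*$ for which $\zeta_n>\zeta_*$ and $p_n>0$ for all $n\ge0$, and $\lim p_n>0$. Put $E_-=-E_+$ and $E=E_+\cup E_-$. These sets are forward invariant. They are open, because the open condition of Lemma 1 holds after finitely many steps.

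**Lemma 4.**

*(i) If $z_0\ge0$ and $(1+\eta)P\le p_0<p_*$, then $X_0\in E_+$.*

*(ii) Let $z_0\le4P$ and $p_0\le\theta P$, where $0\le\theta\le1-\eta$. If the next $N$ passages have symbol $+$, and $|p_n|\le2P$ for $0\le n\le N$, then $N\le\kappa^{-\theta^2/2+o(1)}$.*

*(iii) Let $\zeta_*\le z_0\le4P$ and $p_0=(\theta+o(1))P$, where $\eta\le\theta\le1-2\eta$. Then the first $n$ with $p_n\le0$ equals $\kappa^{-\theta^2/2+o(1)}$.*

*Proof.* Put $W(z)=\frac2\pi\int_z^\infty F$. This function is decreasing, and by (3),

$$W(z)=\tfrac4\pi\kappa\left(\log\tfrac1z+O(1)\right)\qquad(0<z\le1). \tag{14}$$

In particular $W(z)=(1+o(1))P^2$ when $z=\kappa^{1/2+o(1)}$.

Suppose $z_j\ge\zeta_*$, $p_j\le p_*$ and $p_j,\dots,p_n\ge0$. By (4) the $z_k$ increase, and

$$p_k^2-p_{k+1}^2=(\tfrac2\pi+o(1))\,F(\zeta_k)\,(z_{k+1}-z_k).$$

Here $z_k\le\zeta_k\le(1+o(1))z_{k+1}$. The upper and lower Riemann sums of the decreasing function $F$ differ by at most $4p_jF(\zeta_*)=o(p_jP)$. Summing gives

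$$p_n^2=p_j^2-W(z_j)+W(z_n)+o(P^2+p_j^2). \tag{15}$$

(i) Every distant kick is $o(P)$, and $z_1\ge P$. Induction using (15) with $j=1$ gives $p_n>0$ and $p_n^2\ge\eta P^2$ for all $n$.

(ii) By (13), $p_n$ decreases. Each step in $z$ is at most $7P$. Suppose the largest $z_n$ is first attained at the index $n$ and exceeds $20P$. Then $p_{n-1}>0$ by (4), so all earlier $p_k$ are positive. Apply (15) from the first index $j$ with $z_j\ge4P$, for which $z_j\le11P$. It gives

$$W(z_{n-1})\ge(1-\theta^2-o(1))P^2.$$

By (14), all $z_k$ are thus at most $\kappa^{(1-\theta^2)/2+o(1)}$. This bound is also true if they are all at most $20P$. By (13), each passage then lowers $p$ by at least $\kappa^{(1+\theta^2)/2+o(1)}$. The total decrease is at most $4P$, which bounds $N$.

(iii) The upper bound follows from (ii). At the last index $k$ with $p_k>0$ we have $p_k=o(P)$. Equations (14) and (15) give $z_k=\kappa^{(1-\theta^2)/2+o(1)}$. Since the steps in $z$ are $O(P)$, the lower bound follows. ∎

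Put $P_1=(1+\eta)P$ and $\Pi=\{|p|\le P_1\}\subset\Sigma$. By (i) and the two symmetries, trapped orbits meet $\Sigma$ only inside $\Pi$. We also record that

$$X\in\Pi,\ \pm z>4P\quad\Longrightarrow\quad\text{the passages before and after }X\text{ both have symbol }\pm. \tag{16}$$

This is Lemma 2 applied to $X$ and to $\mathcal RX$.

We can now identify forbidden strings.

*Proof of (b).* Put $\lambda=|L|/L_*$ and $\theta=1/\lambda+\eta$, so that $\theta\le1-\eta$. Since $\kappa^{-1/2}\asymp\epsilon^{3/4}$ and $\theta^2\le\lambda^{-2}+2\eta$, the given $N$ exceeds the bound in Lemma 4(ii).

Suppose one of the strings occurs, with its middle passage running from $X_{-1}$ to $X_0$. By (16), $z_0\le4P$, so Lemma 4(ii) forces $p_0>\theta P$. Time reversal gives $p_{-1}<-\theta P$. Hence

$$p_0-p_{-1}>(2/\lambda+2\eta)P.$$

But by Lemmas 2 and 3 a passage changes $p$ by at most $(2/\lambda+o(1))P$. ∎

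As in Hansen's numerical picture for $L=0$, pruning is accompanied by stable orbits.

*Proof of (c).* Take $L=\lambda L_*$ with $1+\delta\le\lambda\le1+2\delta$. Near the pericentres in question we may use, by (12), the coordinates $B$ and $m=(p_++p_-)/2$. Time reversal acts on them as $\mathcal R$.

Start at $m=0$ and $B=-\xi\beta$, where $|\xi-1|\le\mu$ and $\mu>0$ is small and fixed. By (9)–(11), the first point $X_0$ on $\Sigma$ has

$$p_0=(\theta+o(1))P,\qquad z_0=(\tfrac\pi2\theta+o(1))P,\qquad \theta=\frac1\lambda\,\frac{2\xi}{1+\xi^2}.$$

Let $\tau(\xi,\lambda)$ be the first zero of the piecewise linear interpolation of $n\mapsto p_n$. It is continuous, because $p_n$ is strictly decreasing up to and beyond that zero. By Lemma 4(iii), $\tau=\kappa^{-\theta^2/2+o(1)}$.

For small $\mu$, there is a constant $\theta_0$ strictly between the values of $\theta$ on the two sides $\lambda=1+\delta$ and $\lambda=1+2\delta$ of the parameter rectangle. With $N=\lceil\kappa^{-\theta_0^2/2}\rceil$, we have $\tau>N$ on the first side and $\tau<N$ on the second. The level set $\{\tau=N\}$ separates these sides. It therefore contains a connected set $\Gamma$ joining $\xi=1-\mu$ to $\xi=1+\mu$. On $\Gamma$ we have $p_N=0$. The orbit is then reversible about two points, and so it is periodic.

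Let $M=(\mathbf u\,|\,\mathbf v)$ be the derivative of $(B,m)\mapsto X_N$. By (11) and (12), the derivative of $(B,m)\mapsto X_0$ has positive determinant and columns

$$\left(1+\tfrac\pi4c,\ \tfrac12c\right)+o(\kappa/b^2),\qquad \left(\tfrac\pi2,\ 1\right)+o(1).$$

All the later factors have the form (5), with positive entries and positive determinant. Hence $v_1,v_2>0$ and $u_1v_2-u_2v_1>0$ on $\Gamma$. In particular $u_1\le0\le u_2$ never occurs.

At $\xi=1\pm\mu$ we have $\pm c\asymp\kappa/\beta^2\to\infty$. So $\mathbf u$ has positive entries at one end of $\Gamma$ and negative entries at the other. Since $\Gamma$ is connected, it contains a point with $u_1>0>u_2$. At that point the monodromy matrix $\mathcal RM^{-1}\mathcal RM$ has determinant $1$ and trace

$$2\,\frac{u_1v_2+u_2v_1}{u_1v_2-u_2v_1}\in(-2,2).$$

This orbit is elliptic, and it persists for nearby $L$.

Now let $|\ell|\ge2\sqrt\kappa$, and consider the periodic orbit in the plane $z=0$. Let its period be $t_0$. By the energy relation, $\rho\le1.1$ for small $\kappa$. The function $y=\rho\dot\rho$ satisfies $\ddot y=-(4+\kappa\rho^{-3})y$, so $t_0<\pi$ by Sturm comparison. Integrating $\ddot\rho=(\ell^2-\kappa\rho)\rho^{-3}-\rho$ over a period gives $2.9\,\kappa\int\rho^{-3}dt\le1.1\,\pi$. Hence

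$$t_0\int_0^{t_0}\kappa\rho^{-3}dt\le\frac{1.1\,\pi^2}{2.9}<4 .$$

Lyapunov's criterion [15] says that if $V>0$ has period $t_0$ and $t_0\int_0^{t_0}V\,dt<4$, then the monodromy of $\ddot x+Vx=0$ has trace in $(-2,2)$. The normal variational equation has $V=\kappa\rho^{-3}$, so the orbit is elliptic. ∎

It remains to show that below $L_*$ there is neither pruning nor stability.

*Proof of (a).* Here $\max|g|=\kappa/\beta\ge2(1+4\eta)P$, and $\kappa/\beta^2\to\infty$.

*Hyperbolicity.* Let $U$ be $\Pi$ with the close points satisfying $|g(B)|>2(1+2\eta)P$ removed. By (6), the removed points have $|p_+|>(1+2\eta)P$, so they are not trapped. On $U$ the map $T$ is defined.

The close points of $U$ have $B$ in one of three disjoint intervals, one for each symbol. At these points

$$|c|=\frac{2\kappa}{b^2}\left(1-\frac{g(B)^2}{\max g^2}\right)^{1/2}\asymp\frac{\kappa}{b^2}.$$

For the symbols $\pm$ we have $c>0$. For the symbol $0$ we have $c\to-\infty$. Equations (5) and (7) therefore give, throughout $U$,

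$$DT=\pm\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix},\qquad m_{11},m_{22}\ge1,\quad m_{12}\ge3,\quad m_{21}>0. \tag{17}$$

The sign is negative exactly for the symbol $0$.

So $DT$ maps the cone $\{\delta z\,\delta p\ge0\}$ strictly into itself. On that cone it expands $|\delta z|+|\delta p|$ by a factor at least $1+\min(m_{21},3)$. By time reversal, $DT^{-1}$ does the same for the complementary cone. The cone criterion gives uniform hyperbolicity on every compact invariant set.

*Constant tails.* Suppose a trapped orbit has symbol $+$ for all $n\ge0$. By (13), $p_n$ decreases. Since $p_n$ is bounded, the kicks tend to zero, and so $\zeta_n\to\infty$. By (4) this requires $p_n>0$ for all $n\ge0$. Since the orbit does not escape, $p_n\to0$.

By time reversal, a constant past $+$ requires $p_n<0$. Thus $\overline+$ does not occur, and neither does $\overline-$.

*Uniqueness.* Let two distinct trapped points have the same code, and let $(\Delta z_n,\Delta p_n)$ be the difference of their iterates. Reversing time if necessary, assume $\Delta z_0\,\Delta p_0\ge0$.

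Along the segment joining the points, $\zeta$ is monotone. By Lemma 3, $B$ is monotone on its close part. The whole segment therefore lies in $U$ and has a single symbol. Integrating (17) along it and repeating the argument gives

$$\Delta z_n\,\Delta p_n\ge0,\qquad |\Delta p_{n+1}|\ge|\Delta p_n|,\qquad |\Delta z_{n+1}|\ge|\Delta z_n|+3|\Delta p_n|,$$

and $\Delta p_1\ne0$. Hence $|\Delta z_n|\to\infty$, while $\Delta p_n$ stays away from zero.

If the code is eventually constant and equal to $+$ or $-$, then both orbits have $p_n\to0$, a contradiction. Otherwise (16) gives $|\Delta z_n|\le8P$ infinitely often, again a contradiction.

*Existence.* For a symbol $\omega$, let $V_\omega$ be the set of $X\in\Pi$ with symbol $\omega$ and $TX\in\Pi$. These three sets are closed and disjoint, and $T$ is continuous on each.

Call a path in $\Pi\setminus\mathcal RE$ *crossing* if it joins $E_-$ to $E_+$. By Lemma 4(i), the segment $z=\frac\pi2p$, $|p|\le P_1$, is crossing. We use two further facts:

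- By Lemma 4(i) and the symmetries, a point outside $\mathcal RE$ with $p=\pm P_1$ lies in $E_\pm$.
- If $X\notin\mathcal RE$, then $TX\notin\mathcal RE$, because $E$ is forward invariant.

We claim that, for each $\omega$, every crossing path has a subpath in $V_\omega$ whose image is crossing.

Define $\phi$ on $\Pi$ to be $\hat p$ truncated to $[-P_1,P_1]$. Where $|p_+|>p_*$, put $\phi=P_1\operatorname{sgn}p_+$. This function is continuous. By (6), $\phi=\mp P_1$ near the curves $B=\pm\beta$.

Orient the path from $E_-$ to $E_+$. Its symbol changes from $-$ to $+$, so it has a piece with symbol $0$ running from $B=-\beta$ to $B=\beta$. Along this piece $\phi$ passes from $P_1$ to $-P_1$. Choose a subpath with these end values and with $|\phi|<P_1$ in its interior. It lies in $V_0$, and its image is crossing by the two facts above.

For $\omega=+$, take the part of the path after the last point where $\phi=-P_1$. This point comes after the last point with $B=\beta$, so the symbol is $+$ throughout. By (13), $-P_1\le\hat p<p\le P_1$ on this part. Its image starts in $E_-$ and ends in $E_+$. The case $\omega=-$ is symmetric, and the claim follows.

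Now let $(\omega_k)$ be any sequence other than $\overline+$ and $\overline-$. Shift it so that $\omega_0=0$ or $\omega_{-1}\ne\omega_0$. Apply the claim successively with the symbols $\omega_{-n},\dots,\omega_n,0$. This produces a point $X^{(n)}$ with

$$T^kX^{(n)}\in V_{\omega_k}\setminus(E\cup\mathcal RE)\qquad(|k|\le n).$$

The set $E$ is avoided because a symbol $0$ follows.

By (16) the points $X^{(n)}$ lie in a compact set. Any limit point has code $(\omega_k)$, and its orbit avoids the open set $E\cup\mathcal RE$. An escaping orbit whose iterates all stay in $\Pi$ must enter that set. The limit point is therefore trapped.

*Conclusion.* The code is a continuous bijection. The trapped set is closed, so by (16) each admitted sequence has a cylinder neighbourhood with compact preimage. The inverse is therefore continuous.

Periodic sequences are dense, so trapped orbits are non-wandering. Escaping orbits are wandering by Lemma 1. Counting periodic sequences gives $3^n-2$. ∎

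In the quantum problem, with field strength $\gamma$ in atomic units and magnetic quantum number $m$, the scaled angular momentum is $L=m\gamma^{1/3}$. The theorem shows that at high scaled energy the unpruned ternary alphabet underlying the cycle expansion of [4] remains available for $|m|\le(1-\delta)\gamma^{-1/3}L_*$, and is lost just beyond $\gamma^{-1/3}L_*$. We make no claim about the resonance spectrum itself.

The case $L=0$ of the theorem proves Hansen's conjecture for all sufficiently large $\epsilon$. We have not computed $\epsilon_0$, and the argument does not reach the numerical value $\epsilon_c=0.328782\ldots$. It also leaves undecided a window of relative width $o(1)$ around $L_*$, and it establishes only linear stability of the elliptic orbits. Outside that window it decides, at high energy and for every angular momentum, whether the DKP is completely chaotic in the sense of part (a).
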